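\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{repA}{Theorem \ref{T.distinct}}
\newtheorem*{repB}{Theorem \ref{T.main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\gin}{\operatorname{gin}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\hgt}{\operatorname{ht}}

\title{A short proof of the characterization of $S_2$ binomial edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

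\begin{document}

\begin{abstract}
The minimal primes of the binomial edge ideal $J_G$ of a graph $G$ are indexed by the \textit{cut sets} of $G$. The graph is called \textit{accessible} when $J_G$ is unmixed and these sets form an accessible set system. Bolognini, Macchia, Rinaldo and Strazzanti proved that the accessible graphs are exactly those for which $J_G$ satisfies Serre's condition $(S_2)$. We give a short proof of their theorem. It rests on the observation that, for $J_G$ unmixed, accessibility means that no two vertices of a cut set are adjacent to the same collection of connected components. A counting argument then rules out disconnected links of positive dimension in the simplicial complex of the multigraded generic initial ideal of $J_G$. The equivalence between accessibility and strong accessibility, a main step of the original proof, is no longer needed and is recovered in a few lines.
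\end{abstract}

\maketitle

\section{Introduction}

A collection $\CC$ of subsets of $[n]=\{1,\dots,n\}$ is an \textit{accessible set system} if from each nonempty member of $\CC$ one can delete some element and obtain another member of $\CC$. The notion comes from the work of Korte and Lov\'asz on greedoids \cite{KL83}.

Such systems appear in Commutative Algebra through binomial edge ideals \cite{HHHKR10,O11}. Let $G$ be a finite simple graph on $[n]$ and let $K$ be a field. The \textit{binomial edge ideal} of $G$ is
\[
J_G=(x_iy_j-x_jy_i : \{i,j\}\in E(G))\subseteq R=K[x_1,\dots,x_n,y_1,\dots,y_n].
\]
For $S\subseteq[n]$, let $c_G(S)$ count the connected components of $G-S$. We call $S$ a \textit{cut set} if each of its vertices is adjacent to at least two components of $G-S$, that is, if $c_G(S\setminus\{s\})<c_G(S)$ for all $s\in S$. The cut sets, among which is $\emptyset$, form a collection $\CC(G)$. The ideal $J_G$ is radical, and it has one minimal prime for each $S\in\CC(G)$, of height $n+|S|-c_G(S)$ \cite{HHHKR10}. Thus, as noted in \cite[Lemma 2.5]{RR14},
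\begin{equation}\label{Eq.unmixed}
J_G \text{ is unmixed}\iff c_G(S)=|S|+c_G(\emptyset)\ \text{ for all } S\in\CC(G).
\end{equation}
The graph $G$ is \textit{accessible} if these conditions hold and $\CC(G)$ is an accessible set system.

Bolognini, Macchia and Strazzanti met this property while classifying the bipartite graphs with Cohen--Macaulay binomial edge ideal \cite{BMS18}. They then showed that it is necessary for Cohen--Macaulayness in general, and sufficient for chordal and traceable graphs \cite{BMS22}. This led them to the following conjecture, which has been verified for small graphs in \cite{BMRS22}.

\begin{conjecture}[{\cite[Conjecture 1.1]{BMS22}}]\label{C.CM}
The ring $R/J_G$ is Cohen--Macaulay exactly when $G$ is accessible.
\end{conjecture}

Lerda, Mascia, Rinaldo and Romeo proved that Serre's condition $(S_2)$ already forces $G$ to be accessible, and conjectured the converse \cite[Theorem 2 and Conjecture 1]{LMRR23}. The converse was established by Bolognini, Macchia, Rinaldo and Strazzanti \cite{BMRS23}. They first show, by studying a minimal counterexample, that the cut sets of an accessible graph have a stronger property called strong accessibility. They use it in technical lemmas that construct intermediate cut sets, and conclude by a case analysis of pairs of facets of a simplicial complex $\Delta_G$.

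In this paper we give a short proof of both implications. We keep from \cite{BMRS23} the idea of examining the links of $\Delta_G$, and replace the combinatorial part with two counting lemmas and one argument by contradiction. No result of \cite{BMRS23} or \cite{LMRR23} is assumed, and $G$ need not be connected.

In Section \ref{S.complex} we recall the complex $\Delta_G$, which comes from the generic initial ideal computed by Conca, De Negri and Gorla \cite{CDG18}, and we describe its facets.

In Section \ref{S.accessible} we attach to each vertex $t$ of a cut set $T$ the set $M_T(t)$ of components of $G-T$ adjacent to $t$. We obtain the following criterion, in which the equivalence of (1) and (3) is \cite[Theorem 3.9]{BMRS23}.

\begin{repA}
If $J_G$ is unmixed, the following are equivalent:
\begin{itemize}
\item[(1)] $\CC(G)$ is accessible;
\item[(2)] for every $T\in\CC(G)$, the sets $M_T(t)$ with $t\in T$ are pairwise distinct;
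\item[(3)] $\CC(G)$ is strongly accessible.
\end{itemize}
\end{repA}

Section \ref{S.S2} contains the proof of the main result, for which only the implication $(1)\Rightarrow(2)$ is needed.

\begin{repB}
For every graph $G$ and every field $K$, the ring $R/J_G$ satisfies Serre's condition $(S_2)$ if and only if $G$ is accessible.
\end{repB}

The argument concerns only the connectedness of links, and it does not settle Conjecture \ref{C.CM}.

\section{The simplicial complex of the multigraded generic initial ideal}\label{S.complex}

A \textit{path} of $G$ is a sequence $i,a_1,\dots,a_k,j$ of distinct vertices, with $k\geq 0$, in which consecutive vertices are adjacent. Its \textit{inner} vertices are $a_1,\dots,a_k$, and its \textit{support} is the set of variables $\{x_i,y_{a_1},\dots,y_{a_k},x_j\}$.

\begin{definition}
The faces of the simplicial complex $\Delta_G$ are the subsets of $\{x_1,\dots,x_n,y_1,\dots,y_n\}$ that do not contain the support of any path of $G$.
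\end{definition}

Let $K$ be infinite and set $\deg x_i=\deg y_i=e_i\in\mathbb Z^n$. By \cite[Theorem 3.1]{CDG18}, the $\mathbb Z^n$-graded generic initial ideal $\gin(J_G)$ is generated by the monomials $x_ix_jy_{a_1}\cdots y_{a_k}$, where $i,a_1,\dots,a_k,j$ is a path. In other words, the Stanley--Reisner ideal $I_{\Delta_G}$ is an initial ideal of $J_G$ after a linear change of coordinates.

For disjoint sets $S,W\subseteq[n]$, put
\[
F(S,W)=\{y_i: i\notin S\}\cup\{x_w: w\in W\}.
\]
The set $W$ is a \textit{transversal} of $G-S$ if it has exactly one vertex in each component of $G-S$. The next lemma is known, see \cite[Proposition 3.2]{CDG18} for the first part and \cite[Lemma 3.1]{BMRS22} for the second. We include a proof.

\begin{lemma}\label{L.facets}
The facets of $\Delta_G$ are the sets $F(S,W)$ with $S\in\CC(G)$ and $W$ a transversal of $G-S$. Moreover, $\Delta_G$ is pure if and only if $J_G$ is unmixed, and in this case
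\begin{equation}\label{Eq.bound}
c_G(U)\leq |U|+c_G(\emptyset)\quad\text{for every } U\subseteq[n].
\end{equation}
\end{lemma}

\begin{proof}
If a face contains $x_w$, then $y_w$ can be added to it, since a path having $w$ as an inner vertex can be stopped at $w$. Hence every facet has the form $F(S,W)$ with $S\cap W=\emptyset$. Such a set is a face exactly when no two vertices of $W$ lie in the same component of $G-S$. It is maximal exactly when, in addition, $W$ meets every component and no $y_s$ with $s\in S$ can be added. The last condition says that each $s\in S$ is adjacent to at least two components.

If $W$ is a transversal of $G-U$, the face $F(U,W)$ has $n-|U|+c_G(U)$ elements. By \eqref{Eq.unmixed}, $J_G$ is therefore unmixed if and only if all facets have $n+c_G(\emptyset)$ elements. In this case no face has more elements, which is \eqref{Eq.bound}.
\end{proof}

\begin{example}
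If $G$ has edges $\{1,2\}$ and $\{2,3\}$, then $I_{\Delta_G}=(x_1x_2,\,x_2x_3,\,x_1y_2x_3)$. The cut set $\emptyset$ gives the three facets $\{x_i,y_1,y_2,y_3\}$, and the cut set $\{2\}$ gives the facet $\{x_1,x_3,y_1,y_3\}$.
\end{example}

\section{Accessibility and adjacent components}\label{S.accessible}

Following \cite{BHPW10}, in the equivalent form given in \cite[Remark 3.2]{BMRS23}, we call $\CC(G)$ \textit{strongly accessible} if for all cut sets $S\subsetneq T$ there is $t\in T\setminus S$ with $T\setminus\{t\}\in\CC(G)$. In this section we read both kinds of accessibility from the way a single cut set is attached to the rest of the graph.

\begin{definition}
Let $T\in\CC(G)$. For $t\in T$, we denote by $M_T(t)$ the set of components of $G-T$ that contain a neighbor of $t$; thus $|M_T(t)|\geq2$. For a set $\MM$ of components of $G-T$, we put
\[
T[\MM]=\{t\in T: M_T(t)\subseteq\MM\}.
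\]
\end{definition}

The constructions in the next two lemmas also occur inside the proof of \cite[Theorem 3.9]{BMRS23}, where they are applied to a minimal counterexample. The case $|\MM|=2$ of the first inequality is \cite[Remark 3.8 (3)]{BMRS23}.

\begin{lemma}\label{L.count}
Let $J_G$ be unmixed, let $T\in\CC(G)$, and let $\MM$ be a nonempty set of components of $G-T$.
\begin{itemize}
\item[(i)] We have $|T[\MM]|\leq|\MM|-1$.
\item[(ii)] If $\MM=M_T(t)$ for some $t\in T$, then $|T[\MM]|=|\MM|-1$ and $T\setminus T[\MM]\in\CC(G)$.
\end{itemize}
\end{lemma}

\begin{proof}
Set $X=T[\MM]$. The components of $G-T$ outside $\MM$ are also components of $G-(T\setminus X)$, and the latter graph has at least one more. By \eqref{Eq.bound} and \eqref{Eq.unmixed},
\[
c_G(T)-|\MM|+1\ \leq\ c_G(T\setminus X)\ \leq\ |T\setminus X|+c_G(\emptyset)\ =\ c_G(T)-|X|,
\]
which gives (i).

If $\MM=M_T(t)$, then $t\in X$. Hence $X$ and the members of $\MM$ form a single component of $G-(T\setminus X)$, and the first inequality is an equality. Each $s\in T\setminus X$ is adjacent to two components of $G-T$ that are not both in $\MM$, hence to two components of $G-(T\setminus X)$. So $T\setminus X$ is a cut set, and the second inequality is an equality too.
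\end{proof}

\begin{lemma}\label{L.nested}
Let $J_G$ be unmixed and let $S\subseteq T$ be cut sets. If $s\in S$ and $t\in T\setminus S$, then $M_T(s)\not\subseteq M_T(t)$.
\end{lemma}

\begin{proof}
Let $L$ be the component of $G-S$ containing $t$, let $Y=T\cap V(L)$, and let $\MM$ be the set of components of $L-Y$. These are components of $G-T$, and $t\in Y\subseteq T[\MM]$. By \eqref{Eq.bound} and \eqref{Eq.unmixed},
\[
c_G(S)-1+|\MM|=c_G(S\cup Y)\leq c_G(S)+|Y|,
\]
so $|Y|\geq|\MM|-1$. Lemma \ref{L.count} (i) now forces $Y=T[\MM]$. Since $s\notin Y$, the set $M_T(s)$ is not contained in $\MM$, whereas $M_T(t)$ is.
\end{proof}

\begin{theorem}\label{T.distinct}
If $J_G$ is unmixed, the following are equivalent:
\begin{itemize}
\item[(1)] $\CC(G)$ is accessible;
\item[(2)] for every $T\in\CC(G)$, the sets $M_T(t)$ with $t\in T$ are pairwise distinct;
\item[(3)] $\CC(G)$ is strongly accessible.
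\end{itemize}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$. Let $s,t\in T$ be distinct. Delete the vertices of $T$ one at a time, always staying in $\CC(G)$, until exactly one of $s,t$ is left. Lemma \ref{L.nested}, applied to the resulting cut set $S$, gives $M_T(s)\neq M_T(t)$.

$(2)\Rightarrow(3)$. Given cut sets $S\subsetneq T$, choose $t\in T\setminus S$ with $|M_T(t)|$ as small as possible. If $s\in T[M_T(t)]$, then $s\notin S$ by Lemma \ref{L.nested}. Hence $M_T(s)=M_T(t)$ by minimality, and $s=t$ by (2). Thus $T\setminus\{t\}\in\CC(G)$ by Lemma \ref{L.count} (ii).

$(3)\Rightarrow(1)$. Take $S=\emptyset$.
\end{proof}

\begin{remark}
Condition (2) says that the relation $M_T(s)\subseteq M_T(t)$ on $T$ is antisymmetric. There is a similar phenomenon for monomial edge ideals of bipartite graphs, where unmixedness corresponds to the transitivity of a relation \cite{V07} and Cohen--Macaulayness to its being a partial order \cite{HH05}.
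\end{remark}

\section{Serre's condition \texorpdfstring{$(S_2)$}{S2} for binomial edge ideals}\label{S.S2}

A Noetherian ring $Q$ satisfies $(S_2)$ if $\depth Q_{\mathfrak p}\geq\min\{2,\hgt\mathfrak p\}$ for all its prime ideals $\mathfrak p$. The \textit{link} of a face $H$ of a simplicial complex $\Delta$ is $\link_\Delta(H)=\{F\setminus H: H\subseteq F\in\Delta\}$. We use two general results.

\begin{theorem}[{\cite[Corollary 2.11]{CV20}}]\label{T.CV}
If a homogeneous ideal $I\subseteq R$ has a squarefree initial ideal $I'$, then $R/I$ satisfies $(S_2)$ if and only if $R/I'$ does.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.4]{T07}, \cite[Corollary 2.4]{PSFTY14}}]\label{T.links}
The Stanley--Reisner ring of $\Delta$ satisfies $(S_2)$ if and only if every link of $\Delta$ of dimension at least $1$ is connected.
\end{theorem}

\begin{remark}\label{R.chain}
We recall a standard consequence of the condition in Theorem \ref{T.links}. Any two facets containing a face $H$ are joined by a sequence of facets containing $H$, each obtained from the previous one by exchanging one vertex. In particular, $\Delta$ is pure. Indeed, this is clear if $\dim\link_\Delta(H)\leq0$. Otherwise, connectedness gives a sequence of facets containing $H$ in which any two consecutive ones share a vertex $p\notin H$. Induction on the dimension of the link then applies to $H\cup\{p\}$.
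\end{remark}

The following example shows the mechanism of the proof.

\begin{example}
Let $G$ consist of the cycle $1,2,3,4$, the pendant edges $\{i,i+4\}$ for $1\le i\le4$, and a vertex $9$ adjacent to $1,2,3,4$. Its cut sets are the subsets of $\{1,2,3,4\}$ together with $T_1=\{1,3,9\}$ and $T_2=\{2,4,9\}$, and $G$ is accessible. Let $W=\{5,6,7,8\}$ and $H=F(T_1,W)\cap F(T_2,W)$. The link of $H$ has the facets $\{y_2,y_4\}$ and $\{y_1,y_3\}$, and no edge goes from one to the other. Naming the components of $G-T_1$ by their vertices in $W$, we have
\[
M_{T_1}(1)=\{5,6,8\},\qquad M_{T_1}(3)=\{6,7,8\}.
\]
Lemma \ref{L.count} (ii) requires $T_1[\{5,6,8\}]$ to contain a second vertex, which is $9$. This vertex has no neighbor in $W$. So $y_9$ is adjacent to all of $y_1,y_2,y_3,y_4$ in the link, and it connects the two facets.
\end{example}

\begin{theorem}\label{T.main}
For every graph $G$ and every field $K$, the ring $R/J_G$ satisfies Serre's condition $(S_2)$ if and only if $G$ is accessible.
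\end{theorem}

\begin{proof}
Replacing $K$ with $K(t)$ does not affect $(S_2)$, see \cite[Theorem 23.9]{M89}, so we may assume that $K$ is infinite. By Section \ref{S.complex} and Theorems \ref{T.CV} and \ref{T.links}, we have to show that $G$ is accessible if and only if all links of $\Delta_G$ of dimension at least $1$ are connected.

Suppose first that these links are connected; this direction is \cite[Theorem 2]{LMRR23}. By Remark \ref{R.chain} the complex $\Delta_G$ is pure, so $J_G$ is unmixed. Let $T$ be a nonempty cut set. The facets containing $\{y_i:i\notin T\}$ are those whose cut set is contained in $T$. Use Remark \ref{R.chain} to join one with cut set $T$ to one with cut set $\emptyset$. Along the way we find facets $F(T,W)$ and $F(S,W')$, with $S\subsetneq T$, that differ by the exchange of one vertex. The variables $y_t$ with $t\in T\setminus S$ lie in the second and not in the first. Hence $|T\setminus S|=1$, and $G$ is accessible.

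\medskip
Conversely, let $G$ be accessible, so that $\Delta_G$ is pure. Suppose by contradiction that $\Lambda=\link_{\Delta_G}(H)$ is disconnected and that its facets have $m\geq2$ elements. Choose facets $F_1=F(T_1,W_1)$ and $F_2=F(T_2,W_2)$ containing $H$ such that $F_1\setminus H$ and $F_2\setminus H$ lie in different components of $\Lambda$. Then
\[
H=F_1\cap F_2=\{y_a:a\in A\}\cup\{x_b:b\in B\},
\]
where $A=[n]\setminus(T_1\cup T_2)$ and $B=W_1\cap W_2\subseteq A$. If $p\in F_1\setminus H$ and $q\in F_2\setminus H$, then $H\cup\{p\}$ and $H\cup\{q\}$ are faces but $H\cup\{p,q\}$ is not. Therefore
\begin{equation}\label{Eq.path}\tag{$\ast$}
\text{there is a path whose support lies in $H\cup\{p,q\}$ and contains both $p$ and $q$.}
\end{equation}

We fix some notation, for $i=1,2$.
\begin{itemize}
\item We name each component of $G-T_i$ by its vertex in $W_i$. Thus $M_i(t)=M_{T_i}(t)$ is a subset of $W_i$ for every $t\in T_i$.
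\item If $p\in F_i\setminus H$ is $x_u$ or $y_u$, then $r(p)\in W_i$ is the name of the component of $G-T_i$ containing $u$. We put $N_i=\{r(p):p\in F_i\setminus H\}$.
\item For a vertex $z\notin A$, we let $\beta(z)$ be the set of those $b\in B$ that are joined to $z$ by a path with all inner vertices in $A$.
\end{itemize}
A component of $G-T_i$ whose name is not in $N_i$ is contained in $A$ and has its name in $B$. Hence
\begin{equation}\label{Eq.sandwich}
\beta(t)\subseteq M_i(t)\subseteq\beta(t)\cup N_i\qquad\text{for all } t\in T_i.
\end{equation}
Finally, let $E=T_1\setminus T_2$, so that the $y$-variables in $F_2\setminus H$ are the $y_e$ with $e\in E$. Each step below also holds with the indices $1$ and $2$ exchanged.

\smallskip
\textbf{Step 1.} \textit{We have $\beta(z)\neq\emptyset$ for every vertex $z\notin A$.}

Suppose $\beta(z)=\emptyset$ and let $p$ be any vertex of $\Lambda$. If $H\cup\{p,y_z\}$ contained the support of a path, then $z$ would be an inner vertex of it, because $H\cup\{p\}$ is a face. Cut the path at $z$ into two halves. One of them does not involve $p$, so it ends at an element of $\beta(z)$, which is impossible. Thus $H\cup\{p,y_z\}$ is a face for every $p$. This means that $y_z$ is a vertex of $\Lambda$ adjacent to all the others, although $\Lambda$ is disconnected.

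\smallskip
\textbf{Step 2.} \textit{If $e\in E$, then $\beta(e)=\{r(y_e)\}$, $\ r(y_e)\notin N_1$, and $M_1(e)=N_1\cup\{r(y_e)\}$.}

Every element of $\beta(e)$ belongs to $W_2$ and to the component of $G-T_2$ containing $e$. So $\beta(e)=\{r(y_e)\}$ by Step 1. Now let $p\in F_1\setminus H$, take the path given by \eqref{Eq.path} for $p$ and $y_e$, and cut it at $e$. The half not involving $p$ ends in $\beta(e)$, that is, at $r(y_e)$. The other half, with $e$ removed, lies in $G-T_1$, contains the vertex indexing $p$, and ends in $W_1$; hence it ends at $r(p)$. It follows that $r(p)\in M_1(e)$ and $r(p)\neq r(y_e)$. The claim now follows from \eqref{Eq.sandwich}.

\smallskip
\textbf{Step 3.} \textit{The map $r$ is injective on $F_2\setminus H$. In particular, $|N_2|=m$.}

By Theorem \ref{T.distinct}, the sets $M_1(e)$ with $e\in E$ are distinct. By Step 2, the vertices $r(y_e)$ are therefore distinct, and they lie in $B$. The remaining elements of $F_2\setminus H$ are variables $x_w$, for which $r(x_w)=w\notin B$.

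\smallskip
\textbf{Step 4.} \textit{The set $F_1\setminus H$ contains no $x$-variable.}

Suppose $x_d\in F_1\setminus H$. Then $d\in A$, since otherwise Step 1 would give a path from $d$ to $B$ with support in $F_1$. So, for each $q\in F_2\setminus H$, the path given by \eqref{Eq.path} for $x_d$ and $q$ avoids $T_2$. Hence $d$ lies in the component of $G-T_2$ named $r(q)$. This cannot hold for all $q$, because $|N_2|=m\geq2$.

\smallskip
\textbf{Step 5.} \textit{The final count.}

By Step 4 we have $F_2\setminus H=\{y_e:e\in E\}$, so $|E|=m$. By Steps 2 and 3, the sets $N_1$ and $N_2$ are disjoint and have $m$ elements each. Put
\[
N=N_1\cup N_2,\qquad Z=\{t\in T_1\cap T_2:\beta(t)\subseteq N\}.
\]
Step 2 and \eqref{Eq.sandwich} show that $N\subseteq W_1$ and $T_1[N]=E\cup Z$. Lemma \ref{L.count} (i) then gives $m+|Z|\leq2m-1$, that is, $|Z|\leq m-1$.

Let $e\in E$. The set $M_1(e)\subseteq N$ has $m+1$ elements, so by Lemma \ref{L.count} (ii) the set $T_1[M_1(e)]$ consists of $m$ elements of $E\cup Z$. By Steps 2 and 3, the only one of them in $E$ is $e$. Hence
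\[
|Z|=m-1\quad\text{and}\quad Z\subseteq T_1[M_1(e)]\ \text{ for every } e\in E.
\]
Since $m\geq2$, we can pick $t\in Z$ and distinct $e,e'\in E$, and we obtain
\[
\beta(t)\subseteq M_1(t)\subseteq M_1(e)\cap M_1(e')=N_1.
\]
The definition of $Z$ is symmetric in the two facets, so $\beta(t)\subseteq N_2$ as well. Therefore $\beta(t)=\emptyset$, which contradicts Step 1 and completes the proof.
\end{proof}

\end{document}
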